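# The Variable Hierarchy for the μ-Calculus of Binary Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over binary trees, the μ-calculus defines exactly the regular languages. Its formulae can be ranked by their number of fixed-point variables. Berwanger, Grädel and Lenzi proved this hierarchy strict over transition systems, but on deterministic structures their witnesses need only two variables. We ask whether the hierarchy collapses over binary trees. We show that it is strict at every level, already over finite unlabelled trees, and also over infinite trees with two labels. The core of the proof is a tight bound: saying that an expression built from $1,+,\times$ has a value divisible by the prime $p$ takes $\Theta(\log p)$ variables.

## 1. Introduction

Berwanger, Grädel and Lenzi [7] proved that every additional fixed-point variable adds expressive power to the modal μ-calculus. They deduced that Parikh's game logic [13], which needs only two variables, is a proper fragment of it. Belkhir and Santocanale [5] then showed that the variable hierarchy of the games μ-calculus is infinite, and pointed out that the question makes sense for every μ-calculus. We settle it here for the *μ-calculus of binary trees*.

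This calculus defines precisely the regular tree languages, that is, those definable in monadic second-order logic [2, 12]. Hierarchy theorems for transition systems do not pass to it automatically. The strictness of alternation on infinite binary trees required separate proofs [1, 9], and on finite trees alternation collapses [11].

For the variable hierarchy, the known witnesses do not help. The formulae of [7] say that the model simulates a given finite structure. On a deterministic model this only asks that certain regular sets of paths be present, which PDL, and hence two variables, can express. Coding transition systems as binary trees does not transfer the result either, since a formula may use the auxiliary nodes of the code as memory. On words, regular expressions show that two variables suffice. We know of no earlier result excluding that they suffice on binary trees too.

For an alphabet $\Sigma$, the levels of the hierarchy are

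$$\mathcal L_k(\Sigma)=\{\,\text{languages of finite }\Sigma\text{-trees defined by a closed formula with at most }k\text{ variables}\,\}.$$

Let $\mathrm{Div}_p$ be the set of expressions over $\{1,+,\times\}$ whose value is divisible by the prime $p$. We prove two facts.

1. The number of variables needed for $\mathrm{Div}_p$ lies between $(\log p-17)/12$ and $(1+o(1))\log p$.
2. $\mathcal L_k(\Sigma)\subsetneq\mathcal L_{k+1}(\Sigma)$ for every $k$, as soon as $\Sigma$ has a nullary and a binary letter.

Both have counterparts for infinite trees. The second strengthens the strictness theorem of [7] to structures that are finite, acyclic and deterministic. It also shows that game logic is weaker than monadic second-order logic on finite binary trees.

As in [5], a formula is viewed as a graph, whose *entanglement* bounds its number of variables from below. That paper chooses an object so rigid that every equivalent graph must reproduce it, and then exploits this in the game of Thief and Cops. In [5] the rigidity is a synchronization property, and it yields a $\star$-weak simulation. Formulae on trees are more flexible: they can use distributivity, and they can store information about one node at another.

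We establish a different form of rigidity. Call a part of a formula *blind* if many expressions with different values look the same to it. Using *synchronizing arrays* of expressions, we prove that two blind parts, which depend on the rest through a few vertices, are still blind when taken together. Hence the evaluation cannot be shared between them, and Thief can always move to a part that is not blind.

Several tools are borrowed. The entanglement game is due to Berwanger and Grädel [6]. The conditioning in Step 1 of Lemma 4.4 is the direct-sum argument of information complexity [3]. Lemma 4.2 is a variant of the leftover hash lemma [10]. The averaging in Lemma 3.4 comes from [8], and the map $u+\sigma w$ is used as an extractor in [4].

Some questions remain. We do not know the best constant in the first fact. The proof of the second does not identify which language separates two given consecutive levels. Our argument also uses that formulae look only downwards, so it does not cover backward modalities.

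Section 2 recalls the calculus. Section 3 derives a strategy for Thief from the closure property of blindness, which Section 4 proves. Section 5 constructs the hard languages and ends with the main result, Theorem 5.3. The proofs of the auxiliary statements are in the appendix.

**Notation, preliminary definitions and elementary facts.** An alphabet is a finite set of letters of arity $0$ or $2$. Trees are finite unless stated otherwise. An *expression* is a tree over the nullary letter $1$ and the binary letters $+,\times$. Given a prime $p$, its value is $\mathrm{val}(t)\in\mathbb F_p$. Every element of $\mathbb F_p$ is the value of some expression.

Logarithms are in base $2$. We write $H$ for Shannon entropy and $I$ for mutual information. We use the chain rule, the fact that conditioning does not increase entropy, and the inequalities of Jensen and Gibbs.

## 2. The μ-Calculus of Binary Trees

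Formulae over $\Sigma$ are given by

$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid a\mid X\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle0\rangle\varphi\mid\langle1\rangle\varphi\mid\mu X.\varphi\mid\nu X.\varphi\qquad(a\in\Sigma).$$

The letter $a$ holds at the nodes labelled $a$. The formula $\langle i\rangle\varphi$ holds if the $i$-th child exists and satisfies $\varphi$. Negated letters and box modalities can be expressed without new variables. We count *names* of variables, and a name may be bound many times.

**The graph and the game of a formula.** The graph $G_\varphi$ of a closed formula has the occurrences of subformulae as vertices and $\varphi$ as root. Tree edges lead to immediate subformulae. A back edge leads from each occurrence of a variable to its binder.

We use the standard game semantics [2]. Positions are pairs $(\psi,u)$ of a vertex of $G_\varphi$ and a node of the tree. Moves follow the edges of $G_\varphi$, and the node changes only at a modality. Eva chooses at disjunctions and Adam at conjunctions. Constants, letters and modalities without the required child end the play according to their truth. Eva wins an infinite play iff the outermost binder visited infinitely often is a $\nu$.

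Put $[\psi](t)=1$ if Eva wins from $\psi$ at the root of $t$, and $[\psi](t)=0$ otherwise. Then $t\models\varphi$ iff $[\varphi](t)=1$. For a set $N$ of vertices, $[N](t)$ is the tuple $([\psi](t))_{\psi\in N}$.

In a digraph, say that $C$ *guards* $N$ if $C\subseteq N$ and every edge starting in $N\setminus C$ ends in $N$.

**Lemma 2.1.** *If $C$ guards $N$ in $G_\varphi$ and $t=e(t_0,t_1)$, then $[N](t)$ is determined by $e$, $[C](t)$, $[N](t_0)$ and $[N](t_1)$.*

**Infinite trees.** Let $t^\omega$ be obtained from $t$ by replacing each leaf with the complete infinite binary tree whose nodes all carry the letter of that leaf. Then $e(t_0,t_1)^\omega=e(t_0^\omega,t_1^\omega)$. All statements and proofs below remain valid when formulae are evaluated on $t^\omega$ instead of $t$. We call this the *infinite reading*.

## 3. Entanglement and Blind Observations

The *entanglement game* with $k$ cops is played on a rooted digraph [6]. Thief starts at the root, and the set $C$ of occupied vertices is initially empty. When Thief is at $v$, Cops may skip, add a cop on $v$, or move a cop to $v$. This gives a set $C'\subseteq C\cup\{v\}$ of size at most $k$. Thief must then move to a successor of $v$ outside $C'$. He wins iff the play is infinite.

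In [6] Thief chooses his first vertex. Fixing it at the root only strengthens our lower bound.

**Lemma 3.1.** *If $\varphi$ has at most $k$ variables, then $k$ cops win on $G_\varphi$.*

We need only the locality expressed by Lemma 2.1, so we make it a definition.

**Definition 3.2.** A *network of weight $w\ge1$* is a finite rooted digraph, all of whose vertices are reachable from the root, with a map $[v]$ from expressions to $\{0,1\}^w$ for each vertex $v$. We require that the conclusion of Lemma 2.1 hold whenever $C$ guards $N$. The network *recognizes* a language if membership of $t$ is determined by the tuple of all the $[v](t)$.

A closed formula over $\{1,+,\times\}$ gives a network of weight $1$. So does any system of Boolean equations, monotone or not, that computes the bits of a node from its letter and the bits of its children.

**Blind observations.** Until the end of Section 4, fix an integer $m\ge1$ and a prime $p\ge2^{12m+17}$, and put

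$$g=2^{10m+16}.$$

**Definition 3.3.** An *observation* is a map $\alpha$ from expressions to a finite set. Its *ambiguity* is

$$\mathrm{amb}(\alpha)=\max_z\,\bigl|\{\mathrm{val}(t):\alpha(t)=z\}\bigr|.$$

It is *blind* if $\mathrm{amb}(\alpha)\ge g$. It is *guided by* an observation $\beta$ if $\beta$ takes at most $2^m$ values and, for $\circ\in\{+,\times\}$, the value $\alpha(t_0\circ t_1)$ is determined by $\circ$, $\beta(t_0\circ t_1)$, $\alpha(t_0)$ and $\alpha(t_1)$.

Nothing is assumed about how $\beta$ is computed. Three facts follow from the definition.

* Pairing an observation with one that takes $n$ values divides its ambiguity by at most $n$.
* If $\alpha$ and $\alpha'$ are guided by $\beta$, so is $(\alpha,\alpha')$.
* Define the *colour* of $t=t_0+(s\times t_1)$ to be $(\beta(t),\beta(s\times t_1))$. There are at most $4^m$ colours. If $\alpha$ is guided by $\beta$, then $\alpha(t)$ is determined by the colour and by $\alpha(t_0),\alpha(s),\alpha(t_1)$.

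**Lemma 3.4.** *A guided observation of ambiguity greater than $2^{2m+1}$ is blind.*

Proposition 4.5 will show that the pair of two blind observations with a common guide is blind. Its proof does not use the next theorem, in which we apply it.

**Theorem 3.5.** *Let $k\ge1$ and let $p\ge2^{12wk+17}$ be prime. On every network of weight $w$ that recognizes $\mathrm{Div}_p$, Thief wins against $k$ cops.*

*Proof.* Take $m=wk$. For $v\notin C$, let $N(v,C)$ consist of $C$ and of the vertices reachable from $v$ by a path avoiding $C$. Then $C$ guards $N(v,C)$, so $[N(v,C)]$ is guided by $[C]$ when $|C|\le k$. Thief maintains the following invariant whenever he has just arrived at $v$ and the cops occupy $C$:

$$[N(v,C)]\text{ is not blind.}$$

Initially $N(v,C)$ is the set $N$ of all vertices, which is guarded by $\emptyset$. Suppose $[N](t)=[N](t')$, and choose $s$ of value $-\mathrm{val}(t)$. Then $[N](t+s)=[N](t'+s)$. Since $t+s\in\mathrm{Div}_p$, also $t'+s\in\mathrm{Div}_p$, so $\mathrm{val}(t')=\mathrm{val}(t)$. Thus $[N]$ has ambiguity $1$, and the invariant holds.

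Assume the invariant at $(v,C)$, and let Cops move to $C'$. Let $v_1,\dots,v_r$, with $r\ge0$, be the successors of $v$ outside $C'$. Suppose, for a contradiction, that every $[N(v_i,C')]$ is blind. The observation $[C']$ is blind too, since its ambiguity is at least $p/2^m$. All these observations are guided by $[C']$. By Proposition 4.5, $[M]$ is blind, where

$$M=C'\cup N(v_1,C')\cup\dots\cup N(v_r,C').$$

A simple path from $v$ that avoids $C$ avoids $C'$ after its first vertex. Hence $N(v,C)\subseteq M\cup C\cup\{v\}$. The observation $[C\cup\{v\}]$ takes at most $2^{w(k+1)}\le4^m$ values, so

$$\mathrm{amb}[N(v,C)]\ge g/4^m>2^{2m+1}.$$

By Lemma 3.4, $[N(v,C)]$ is blind, contrary to the invariant. Therefore some $[N(v_i,C')]$ is not blind, and Thief moves to $v_i$. ∎

## 4. Synchronizing Arrays

We now prove that blindness is preserved by pairing. Put $L=5m/2+4$, so that $g=2^{4L}$.

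An *array* is a finite nonempty set $W$ of *cells* $(x,y)$, each carrying an expression $t(x,y)$. We write $d(x)$ for the number of cells in row $x$, and $d(y)$ for the number in column $y$. A *random cell* $(X,Y)$ may have any distribution on $W$, and $V=\mathrm{val}\,t(X,Y)$ is its value. Given a further random variable $Z$, define the *defects*

$$\rho_Z=\mathbb E\log d(X)-H(Y\mid X,Z),\qquad\kappa_Z=\mathbb E\log d(Y)-H(X\mid Y,Z).$$

Both are nonnegative. We omit $Z$ when it is constant.

**Definition 4.1.** An array is *synchronizing* for $(\alpha,\alpha')$ if $\alpha(t(x,y))$ depends only on the column $y$ and $\alpha'(t(x,y))$ depends only on the row $x$. It is *$(\varepsilon,\lambda)$-rich* if every random cell satisfies

$$H(V\mid Y)+\rho+\varepsilon\kappa\ge\lambda.$$

Applying this to the distributions conditioned on $Z$ and averaging, we get

$$H(V\mid Y,Z)+\rho_Z+\varepsilon\kappa_Z\ge\lambda.\tag{1}$$

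For small $\varepsilon$, this says that the value stays unpredictable given the column and many bits about the row. We shall drive $\varepsilon$ to $0$ while keeping $\lambda=L$. Two lemmas are needed.

**Lemma 4.2.** *Let $\Lambda\subseteq\mathbb F_p$ have $g$ elements. Let $P=(V_0,V_1)\in\mathbb F_p^2$ and $S\in\Lambda$ be random variables, possibly dependent. Then*

$$H(V_0+SV_1\mid S)+\log g-H(S\mid P)\ \ge\ \mathbb E\min\bigl(-\log\Pr(P),\,2L\bigr)-1.$$

**Lemma 4.3.** *If the cells of an array are coloured with $c$ colours, there is a nonempty monochromatic subarray that contains at least a fraction $1/(2c)$ of each row and each column it meets.*

**Lemma 4.4.** *Let $\alpha,\alpha'$ be guided by $\beta$, let $\alpha'$ be blind, and let $0<\varepsilon\le1/4$. If there is a synchronizing $(\varepsilon,L)$-rich array, then there is a synchronizing $(\theta\varepsilon,L)$-rich array, where $\theta=L/(L+\frac12)$.*

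*Proof.* Let $W$ be the given array.

*Step 1: squaring.* Let $(X_0,Y_0)$ and $(X_1,Y_1)$ be random cells of $W$ with any joint distribution, and let $V_0,V_1$ be their values. Write $X=(X_0,X_1)$, $Y=(Y_0,Y_1)$ and $P=(V_0,V_1)$. Let $\rho,\kappa$ be the defects of $(X,Y)$ in $W\times W$, where $d(x_0,x_1)=d(x_0)d(x_1)$ and likewise for columns. We claim that

$$H(P\mid Y)+\rho+\varepsilon\kappa\ge2L.\tag{2}$$

Apply (1) to the first cell with $Z=Y_1$, and to the second with $Z=X_0$:

$$H(V_0\mid Y)+\mathbb E\log d(X_0)-H(Y_0\mid X_0,Y_1)+\varepsilon\bigl(\mathbb E\log d(Y_0)-H(X_0\mid Y)\bigr)\ge L,$$

$$H(V_1\mid X_0,Y_1)+\mathbb E\log d(X_1)-H(Y_1\mid X)+\varepsilon\bigl(\mathbb E\log d(Y_1)-H(X_1\mid X_0,Y_1)\bigr)\ge L.$$

Since $H(X_0\mid Y)+H(X_1\mid X_0,Y_1)\ge H(X\mid Y)$, the terms in $\varepsilon$ add up to at most $\varepsilon\kappa$. Since each $V_i$ is a function of $(X_i,Y_i)$,

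$$\begin{aligned}H(V_1\mid X_0,Y_1)-H(V_1\mid V_0,Y)&\le H(V_1\mid X_0,Y_1)-H(V_1\mid X_0,Y)\\&=I(V_1;Y_0\mid X_0,Y_1)\\&\le I(X_1;Y_0\mid X_0,Y_1)\\&=H(Y_0\mid X_0,Y_1)-H(Y_0\mid X,Y_1).\end{aligned}$$

So the other terms add up to at most

$$H(V_0\mid Y)+H(V_1\mid V_0,Y)+\mathbb E\log d(X)-H(Y_0\mid X,Y_1)-H(Y_1\mid X).$$

By the chain rule this equals $H(P\mid Y)+\rho$, which proves (2).

*Step 2: truncating.* Let $\iota=-\log\Pr(P\mid Y)$, and let $J$ be the indicator of the event $\iota\le2L$.

Conditioned on $J=1$, Gibbs' inequality gives $H(P\mid Y,J=1)\le\mathbb E[\iota\mid J=1]$, and (2) applies to the conditioned distribution. Conditioned on $J=0$, we have $\min(\iota,2L)=2L$, and the defects are nonnegative. Averaging the two cases gives

$$\mathbb E\min(\iota,2L)+\rho_J+\varepsilon\kappa_J\ge2L.$$

As $J$ is a single bit, $\rho_J\le\rho+1$ and $\kappa_J\le\kappa+1$. Hence

$$\mathbb E\min(\iota,2L)+\rho+\varepsilon\kappa\ge2L-1-\varepsilon.\tag{3}$$

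*Step 3: hashing.* Since $\alpha'$ is blind, there are a set $\Lambda$ of $g$ values and expressions $s_\sigma$ of value $\sigma$, for $\sigma\in\Lambda$, on which $\alpha'$ is constant. Define an array $W'$ as follows. For all $(x_0,y_0),(x_1,y_1)\in W$ and $\sigma\in\Lambda$, it has a cell in row $(x_0,x_1)$ and column $(y_0,y_1,\sigma)$, which carries

$$t(x_0,y_0)+\bigl(s_\sigma\times t(x_1,y_1)\bigr).$$

A random cell $(X,(Y,S))$ of $W'$ has value $U=V_0+SV_1$. Its defects satisfy

$$\rho'=\rho+\log g-H(S\mid X,Y)\ge\rho+\log g-H(S\mid P,Y),\qquad\kappa'\ge\kappa.$$

Apply Lemma 4.2 conditionally on each value of $Y$, average, and use (3). This gives

$$H(U\mid Y,S)+\rho'+\varepsilon\kappa'\ge2L-2-\varepsilon.$$

*Step 4: synchronizing.* Colour the cells of $W'$ by the colours of their expressions. Let $W''$ be given by Lemma 4.3, with $c=4^m$.

On $W''$ the colour is fixed. So $\alpha$ is determined by $\alpha(t(x_0,y_0))$, $\alpha(s_\sigma)$ and $\alpha(t(x_1,y_1))$, hence by the column. Likewise $\alpha'$ is determined by the row, because $\alpha'(s_\sigma)$ is constant. Thus $W''$ is synchronizing.

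For a random cell of $W''$, each defect computed in $W''$ is at least the one computed in $W'$ minus $2m+1$. Moreover

$$2+\varepsilon+(1+\varepsilon)(2m+1)\le\tfrac{5m}2+\tfrac72=L-\tfrac12.$$

So $W''$ is $(\varepsilon,L+\frac12)$-rich. Multiply the defining inequality by $\theta<1$. Since the entropy and the row defect are nonnegative, $W''$ is $(\theta\varepsilon,L)$-rich. ∎

**Proposition 4.5.** *If $\alpha$ and $\alpha'$ are blind and guided by the same $\beta$, then $(\alpha,\alpha')$ is blind.*

*Proof.* Since $\alpha$ is blind, there are $g$ expressions with distinct values on which it is constant. Place them in a single column, one per row. This array is synchronizing. For a random cell, $H(V\mid Y)=H(X)$, $\rho=0$ and $\kappa=4L-H(X)$. So the array is $(\frac14,L)$-rich.

Let $\alpha'$ take $n$ values. Iterating Lemma 4.4, we obtain a synchronizing $(\varepsilon,L)$-rich array with $\varepsilon\log n\le1$. Take a uniformly random cell, and let $Z=\alpha'(t(X,Y))$. This is a function of $X$, so $\rho_Z=0$. Also $\kappa_Z=I(X;Z\mid Y)\le\log n$. By (1),

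$$H(V\mid Y,Z)\ge L-1>2m+1.$$

Hence, for some $y$ and $z$, the expressions of column $y$ on which $\alpha'$ equals $z$ have more than $2^{2m+1}$ values. They all have the same image under $(\alpha,\alpha')$. This pair is guided by $\beta$, so it is blind by Lemma 3.4. ∎

## 5. Construction of Hard Languages

**Proposition 5.1.** *Let $k\ge1$ and let $p$ be prime. If $p\ge2^{12k+17}$, no formula with $k$ variables defines $\mathrm{Div}_p$. If $\binom n{\lfloor n/2\rfloor}\ge p$, some formula with $n$ variables does.*

The first claim follows from Lemmas 2.1 and 3.1 and from Theorem 3.5 with $w=1$. The second is proved in the appendix. Thus the hierarchy is infinite. To see that it skips no level, we raise the difficulty of a language one bit at a time.

**Coding.** Let $\Delta$ consist of a nullary letter $\diamond$ and a binary letter $\bullet$. Write $(s,s')$ for $\bullet(s,s')$. For each alphabet $\Gamma$, fix distinct $\Delta$-trees $c_e$, for $e\in\Gamma$, whose root and its left child are both labelled $\bullet$. We call them *tags*. Let $\chi_e$ be a formula without variables that defines $\{c_e\}$. Code $\Gamma$-trees by

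$$e(t_0,t_1)^\sharp=\bigl(\diamond,(c_e,(t_0^\sharp,t_1^\sharp))\bigr),\qquad a^\sharp=\bigl(\diamond,(c_a,(\diamond,\diamond))\bigr)\quad(a\text{ nullary}).$$

The three displayed $\bullet$-nodes are the *top*, *middle* and *bottom* nodes. Outside the tags, $\mathsf{mid}=\langle0\rangle\langle0\rangle\bullet$ holds exactly at the middle nodes. Its complement is $\overline{\mathsf{mid}}=\diamond\vee\langle0\rangle\diamond\vee\langle0\rangle\langle0\rangle\diamond$.

For a language $K$ of $\Gamma$-trees, let $\mathrm{var}(K)$ be the least number of variables of a closed formula $\varphi$ such that $t^\sharp\models\varphi$ iff $t\in K$, for all $t$. Let $f(n)$ be the supremum of $\mathrm{var}(K)$ over all $\Gamma$ and all $K$ recognized by a deterministic bottom-up automaton with $2^n$ states.

**Lemma 5.2.** *We have $f(0)=0$ and $f(n+1)\le f(n)+1$. Moreover $f$ is unbounded.*

*Proof.* The first claim is clear.

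For the last, let $\varphi$ have $k\ge1$ variables and define $\mathrm{Div}_p$ on codes. To a vertex $\psi$ and an expression $t$, assign the three bits that $\psi$ takes at the top, middle and bottom nodes of the root of $t$. Three applications of Lemma 2.1 show that this makes $G_\varphi$ a network of weight $3$, since the bits at $\diamond$ and at $c_e$ are fixed once $e$ is. Lemma 3.1 and Theorem 3.5 give $p<2^{36k+17}$. So $\mathrm{var}(\mathrm{Div}_p)$ tends to infinity with $p$.

For the inequality, let $K$ be recognized by an automaton with state set $Q\times\{0,1\}$, where $|Q|=2^n$. Write $(q(t),b(t))$ for its state on $t$. Let $t'$ be obtained from $t$ by relabelling the root of each subtree $e(s_0,s_1)$ with $(e,b(s_0),b(s_1))$. Call the new alphabet $\Gamma'$.

An automaton with state set $Q$ computes $q(t)$ from $t'$. So there are closed formulae $\varphi_r$, for $r\in Q$, all using the same $f(n)$ names, such that $(t')^\sharp\models\varphi_r$ iff $q(t)=r$.

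We store $b$ in a single new variable $X$. Call a valuation of $X$ *correct* on $t^\sharp$ if, for each subtree $s$ of $t$, it contains the top node of $s$ iff $b(s)=1$, and the middle node of $s$ iff $b(s)=0$. Put $B_1=X$ and $B_0=\langle1\rangle X$. For the letters of $\Gamma'$, put

$$\mathsf{is}_a=\langle0\rangle\chi_a,\qquad\mathsf{is}_{(e,b_0,b_1)}=\langle0\rangle\chi_e\wedge\langle1\rangle\langle0\rangle B_{b_0}\wedge\langle1\rangle\langle1\rangle B_{b_1}.$$

Under a correct valuation, $\mathsf{is}_h$ holds at a middle node of $t^\sharp$ iff the corresponding node of $t'$ is labelled $h$.

Obtain $\hat\varphi_r$ from $\varphi_r$ by replacing, inductively, each subformula $\langle0\rangle\psi$ with

$$\bigl(\overline{\mathsf{mid}}\wedge\langle0\rangle\hat\psi\bigr)\ \vee\ \Bigl(\mathsf{mid}\wedge\bigvee\{\mathsf{is}_h:h\in\Gamma',\ [\psi](c_h)=1\}\Bigr),$$

where $[\psi]$ refers to the game of $\varphi_r$. The only free variable of $\hat\varphi_r$ is $X$.

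The trees $(t')^\sharp$ and $t^\sharp$ differ only in their tags. A play of $\varphi_r$ on $(t')^\sharp$ can enter a tag $c_h$ only by a move $\langle0\rangle\psi$ from a middle node. We may stop it there and award it according to $[\psi](c_h)$. Up to forced choices, the stopped game is the game of $\hat\varphi_r$ on $t^\sharp$ under a correct valuation. Hence

$$\text{under a correct valuation, }\quad t^\sharp\models\hat\varphi_r\iff q(t)=r.\tag{4}$$

For $b\in\{0,1\}$, let $\eta_b$ be the disjunction of the formulae $\mathsf{is}_a$ with $a$ nullary and $b(a)=b$, and of the formulae

$$\langle0\rangle\chi_e\wedge\langle1\rangle\langle0\rangle(\hat\varphi_{r_0}\wedge B_{b_0})\wedge\langle1\rangle\langle1\rangle(\hat\varphi_{r_1}\wedge B_{b_1})$$

such that the transition on $e$ from $(r_0,b_0),(r_1,b_1)$ leads to $Q\times\{b\}$. Put

$$\xi=\mu X.\ (\mathsf{mid}\wedge\eta_0)\vee\bigl(\langle0\rangle\diamond\wedge\langle1\rangle\eta_1\bigr).$$

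We show by induction on $t$ that the value of $\xi$ is correct on $t^\sharp$. It is correct on the codes of the children of the root, if there are any. By (4), $\eta_b$ then holds at the middle node of the root iff $b(t)=b$. The fixed-point equation reads $X\leftrightarrow\eta_0$ at that node, and $X\leftrightarrow\langle1\rangle\eta_1$ at the top node. This is the required correctness.

Therefore $K$ is defined on codes by the disjunction of $(\hat\varphi_r\wedge B_b)[\xi/X]$ over the accepting states $(r,b)$. This formula has at most $f(n)+1$ variables. ∎

**Theorem 5.3.** *If $\Sigma$ has a nullary and a binary letter, then $\mathcal L_k(\Sigma)\subsetneq\mathcal L_{k+1}(\Sigma)$ for every $k\ge0$. The variable hierarchy is also strict at every level over complete infinite binary trees labelled by at least two letters.*

*Proof.* By Lemma 5.2, $f$ takes every value in $\mathbb N$. So some language $K$ has $\mathrm{var}(K)=k+1$. Identify $\Delta$ with two letters of $\Sigma$, and let $\varphi$ define $K$ on codes with $k+1$ variables. Suppose that a formula with $k$ variables were equivalent to $\varphi$ on $\Sigma$-trees. Replacing its letters outside $\Delta$ by $\mathsf{ff}$ would give $\mathrm{var}(K)\le k$, a contradiction. The infinite reading of the same argument gives the second claim. ∎

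Game logic translates into the two-variable fragment [7]. By Proposition 5.1, it therefore cannot define $\mathrm{Div}_p$ for any prime $p\ge2^{41}$.

## Appendix: complete proofs

### A.1 On the graph of a formula

*Proof of Lemma 2.1.* Consider a play starting at the root of $t$ from a vertex of $N\setminus C$. Stop it when it reaches a vertex of $C$ or a child of the root. Since $C$ guards $N$, it stops at a vertex of $N$. Award it to the player who wins from there.

Parity games are determined and their winning condition ignores finite prefixes, so this does not change the winner. The stopped game depends only on $e$, $[C](t)$, $[N](t_0)$ and $[N](t_1)$. ∎

*Proof of Lemma 3.1.* Assign one cop to each name. Whenever Thief stands on a binder, place the cop of its name there. As long as Thief has followed tree edges, the binder of a variable occurrence he reaches is the last binder of that name he visited. It is therefore occupied. So he can never take a back edge, and the play is finite. ∎

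### A.2 On guided observations

*Proof of Lemma 3.4.* Let $n=\mathrm{amb}(\alpha)>2^{2m+1}$. Choose expressions $t_u$ of value $u$, for $u$ in a set $A$ of size $n$, on which $\alpha$ is constant.

For $\sigma\in\mathbb F_p$, count the solutions of $u+\sigma w=u'+\sigma w'$ in $A^4$. There are $n^2$ solutions with $w=w'$. A quadruple with $w\ne w'$ is a solution for exactly one $\sigma$. So some $\sigma$ has at most $n^2+n^4/p$ solutions. By the Cauchy–Schwarz inequality,

$$|A+\sigma A|\ge\frac{n^4}{n^2+n^4/p}\ge\frac{\min(n^2,p)}2.$$

Fix an expression $s$ of value $\sigma$. On the expressions $t_u+(s\times t_w)$, the observation $\alpha$ depends only on the colour, so it takes at most $4^m$ values. Hence $n\ge\min(n^2,p)/2^{2m+1}$. Since $n^2/2^{2m+1}>n$, we get $n\ge p/2^{2m+1}\ge g$. ∎

### A.3 On arrays

*Proof of Lemma 4.2.* Write $h_\sigma(u,w)=u+\sigma w$ and $U=h_S(P)$. For $\pi\in\mathbb F_p^2$, put $\omega(\pi)=\min(1,\sqrt g\,\Pr(P=\pi))$. Then $\sum_\pi\omega(\pi)\le\sqrt g$, and

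$$\min\bigl(-\log\Pr(P),2L\bigr)=\log\frac{\omega(P)}{\Pr(P)}.$$

Let $\ell_\sigma$ be the largest $\omega$-weight of a fibre of $h_\sigma$, and let $\bar\ell$ be the mean of $\ell_\sigma$ over $\Lambda$. By Jensen's inequality,

$$\begin{aligned}\mathbb E\log\frac{\omega(P)}{\Pr(P)}-H(U\mid S)-\log g+H(S\mid P)&=\mathbb E\log\frac{\omega(P)\Pr(U\mid S)}{g\,\Pr(P,S)}\\&\le\log\Bigl(\frac1g\sum_{\sigma,\pi}\omega(\pi)\Pr\bigl(U=h_\sigma(\pi)\mid S=\sigma\bigr)\Bigr)\\&\le\log\bar\ell,\end{aligned}$$

where the sum ranges over the support of $(S,P)$.

It remains to show $\bar\ell\le2$. Let $\gamma_\sigma$ be the sum of $\omega(\pi)\omega(\pi')$ over the ordered pairs $\pi\ne\pi'$ with $h_\sigma(\pi)=h_\sigma(\pi')$. Since $\omega\le1$, we have $\ell_\sigma^2\le\ell_\sigma+\gamma_\sigma$. Two distinct points collide for at most one $\sigma$, so

$$\sum_\sigma\gamma_\sigma\le\Bigl(\sum_\pi\omega(\pi)\Bigr)^2\le g.$$

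Averaging over $\Lambda$ gives $\bar\ell^{\,2}\le\bar\ell+1$, and hence $\bar\ell\le2$. ∎

*Proof of Lemma 4.3.* Start from a largest colour class of the array $W$. It has at least $|W|/c$ cells. While some row or column retains a positive fraction, smaller than $1/(2c)$, of its original cells, delete those cells.

Each row and each column is emptied in this way at most once. So fewer than $|W|/(2c)+|W|/(2c)$ cells are deleted, and a nonempty subarray remains. ∎

### A.4 The upper bound of Proposition 5.1

Choose distinct sets $A_u\subseteq\{1,\dots,n\}$ of size $\lfloor n/2\rfloor$, for $u\in\mathbb F_p$. Write $X_A=\bigwedge_{i\in A}X_i$. Let $F_i$ be the disjunction of the letter $1$, if $i\in A_1$, and of all the formulae

$$\circ\wedge\langle0\rangle X_{A_u}\wedge\langle1\rangle X_{A_w}\qquad\text{with }\circ\in\{+,\times\}\text{ and }i\in A_{u\circ w}.$$

No $A_u$ contains another. By induction on $t$, it follows that in every solution of the system $X_i=F_i$, the root of $t$ belongs to $X_i$ iff $i\in A_{\mathrm{val}(t)}$.

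We now unravel this system, whose graph is contained in an $n$-clique with loops. For $i\notin T\subseteq\{1,\dots,n\}$, define by downward induction on $T$

$$\varphi_{i,T}=\mu X_i.\,F_i\bigl[\varphi_{j,T\cup\{i\}}/X_j:\ j\notin T\cup\{i\}\bigr].$$

The free variables of $\varphi_{i,T}$ have indices in $T$, and its bound variables have indices outside $T$, so no renaming is needed. By Bekić's principle [2], the formulae $\varphi_{i,\emptyset}$ define the least solution. Hence $\bigwedge_{i\in A_0}\varphi_{i,\emptyset}$ defines $\mathrm{Div}_p$ with $n$ variables.

Since $\binom n{\lfloor n/2\rfloor}\ge2^n/(n+1)$, we may take $n=\log p+O(\log\log p)$. ∎
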